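\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\ty}{\nabla\mathrm{Y}}
\newcommand{\yt}{\mathrm{Y}\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof that Y-triangle moves\\
can destroy Intrinsic Knottedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Flapan and Naimi that a
Y-triangle move can turn an intrinsically knotted graph into one that is
not. We draw a nine-vertex graph of the $K_7$ family on a standard torus,
with edges so short that no cycle is long enough to be knotted.
\end{abstract}

\section{Introduction}

An embedding of a graph in $\rr^3$ is \dfn{knotless} if all of its cycles
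are trivial knots, and a graph with no knotless embedding is
\dfn{intrinsically knotted} (IK). By a theorem of Conway and
Gordon~\cite{CG}, the complete graph $K_7$ is IK.

A \dfn{$\ty$ move} replaces the three edges of a triangle by three edges
that join its corners to a new vertex, the center. A \dfn{$\yt$ move}
deletes a vertex of degree three and joins its neighbors in a triangle.
Motwani, Raghunathan, and Saran~\cite{MRS} proved that a $\ty$ move takes
IK graphs to IK graphs.

Flapan and Naimi~\cite{FN} showed that the same is not true of $\yt$ moves.
They drew a ten-vertex graph $G_7$, obtained from $K_7$ by moves of both
kinds, with seven crossings, and ruled out knots by a case analysis of the
crossings that a cycle can use. A smaller example, $E_9$, appears in
Mattman~\cite{Ma}, with a knotless embedding due to Naimi.
Hanaki, Nikkuni, Taniyama, and Yamazaki~\cite{HNTY} and Goldberg, Mattman,
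and Naimi~\cite{GMN} found that exactly six graphs obtainable from $K_7$ by
the two moves are not IK. The first of these papers starts from a diagram of
$E_9$ (there called $N_9$) whose cycles are to be checked directly, and the
second starts from the embedding in~\cite{FN}.

We also use $E_9$. Our contribution is the proof that it is not IK, in which
a single inequality handles all cycles at once. We do not claim that our
embedding differs, up to isotopy, from the earlier ones. Winding numbers on
a torus have been used in a related way by Hall~\cite{Ha}, to study linkless
embeddings.

Graphs here are finite and simple, and embeddings are tame. Besides the
results of~\cite{CG} and~\cite{MRS} stated above, we need only the following
classical fact \cite[Chapters 2 and 3]{Ro}. Suppose a simple closed curve on
a torus of revolution in $\rr^3$ winds $p$ times in the longitudinal
direction and $q$ times in the meridional direction. Then $p$ and $q$ are
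coprime or both zero, and the curve is a trivial knot if $|p|\le 1$ or
$|q|\le 1$. Hence
\begin{center}
$(*)$ \quad if $|p|\le 2$ and $|q|\le 2$, the curve is a trivial knot.
\end{center}

\section{Description of the graph $E_9$}

Call the vertices of $K_7$ $w,y_0,y_1,y_2,z_0,z_1,z_2$, and read all
subscripts modulo~3. We make four moves.

\begin{enumerate}
\item
$K_7\to F_{10}$ by $\ty$ moves on the three triangles $wy_iz_i$, with
centers $x_i$. The neighbors of $w$ are now $x_0$, $x_1$, and $x_2$.

\item
$F_{10}\to E_9$ by the $\yt$ move that deletes $w$.
\end{enumerate}

Thus $E_9$ has nine vertices. Its edges are those of the three disjoint
triangles $x_0x_1x_2$, $y_0y_1y_2$, $z_0z_1z_2$, which we call the
\dfn{long} edges, together with $x_iy_i$, $x_iz_i$, and $y_iz_j$ for
$j\ne i$.

\section{$E_9$ is not IK}

\begin{theorem}\label{main}
The graph $F_{10}$ is IK, and $E_9$ is not. In particular, intrinsic
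knottedness can be lost under a $\yt$ move.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\clip (-0.5,-0.5) rectangle (8.5,8.5);
\draw[gray!30] (-1,-1) grid (9,9);
\foreach \m in {-9,0,9}{
  \foreach \n in {-6,-3,0,3,6,9,12}{
    \begin{scope}[shift={(\m+\n,\n)}]
      \draw[ultra thick] (0,0)--(3,3) (2,-2)--(5,1) (-2,2)--(1,5);
      \draw (-2,2)--(2,-2) (1,-4)--(2,-2)--(4,-1);
    \end{scope}}}
\end{scope}
\draw[dashed] (-0.5,-0.5) rectangle (8.5,8.5);
\foreach \px/\py/\lab in {0/0/x_0, 3/3/x_1, 6/6/x_2,
                          2/7/y_0, 5/1/y_1, 8/4/y_2,
                          7/2/z_0, 1/5/z_1, 4/8/z_2}
  \node[circle,draw,fill=white,inner sep=1pt] at (\px,\py) {$\lab$};
\end{tikzpicture}
\caption{$E_9$ on a $9\times 9$ torus. Opposite sides of the square are
identified, and the long edges are bold.}
\label{torusFigure}
\end{figure}

\begin{proof}
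Since $F_{10}$ comes from $K_7$ by $\ty$ moves alone, it is IK. We construct
a knotless embedding of $E_9$ in two steps. Identify a torus of revolution
in $\rr^3$ with $T=\rr^2/(9\zz)^2$, so that the coordinates $s$ and $t$ run
along the longitudes and the meridians.

\medskip

\emph{Step 1.}
$E_9$ embeds in $T$ so that each coordinate changes by 3 along a long edge,
and by at most 2 along any other edge.

Proof:
As in Figure~\ref{torusFigure}, put
\[
x_i=(3i,3i),\qquad y_i=x_i+(2,-2),\qquad z_i=x_i+(-2,2),
\]
and draw the edges as straight segments with the following displacements.
\[
\begin{array}{l|c}
\mbox{edge} & \mbox{displacement}\\ \hline
x_i\to x_{i+1},\quad y_i\to y_{i+1},\quad z_i\to z_{i+1} & (3,3)\\
x_i\to y_i,\quad z_i\to x_i & (2,-2)\\
y_i\to z_{i+2} & (2,1)\\
z_{i+1}\to y_i & (1,2)
\end{array}
\]
No edges cross. Indeed, the three triangles of long edges are the parallel
circles $s-t\equiv 0,4,5 \pmod 9$, which cut $T$ into three annuli. One
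annulus contains the parallel segments $x_iy_i$, and another contains the
parallel segments $z_ix_i$. The third contains the zigzag
$y_0z_2y_1z_0y_2z_1y_0$, which goes around it once with $s+t$ always
increasing.

\medskip

\emph{Step 2.}
Every cycle of this embedding is a trivial knot.

Proof:
If a cycle has winding numbers $p$ and $q$, the displacements of its edges
add up to $(9p,9q)$. The cycle has at most nine edges. It cannot consist of
nine long edges, because these form three disjoint triangles. So by Step~1,
$|9p|<9\cdot 3$ and $|9q|<9\cdot 3$. That is, $|p|\le 2$ and $|q|\le 2$, and
the cycle is trivial by~$(*)$.
\end{proof}

The original example follows from the same picture. The passage from $E_9$
to $G_7$ is the one used in \cite[Section~3]{HNTY}.

\begin{corollary}
The graph $G_7$ of \cite{FN} is not IK.
\end{corollary}

\begin{proof}
Match the vertices $a,b,c,d,e,f,g$ of $K_7$ in \cite{FN} with
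$w,z_0,y_0,y_1,z_1,z_2,y_2$, in that order. Then the graph $G_6$ of
\cite{FN} is the result of $\ty$ moves on the triangles $y_1z_0z_2$ and
$y_2z_0z_1$ of $E_9$, and $G_7$ comes from $G_6$ by the $\yt$ move that
deletes $z_0$. Both triangles bound faces in Figure~\ref{torusFigure}, so we
can draw each Y inside its face. Pushing across these faces isotopes any
cycle of $G_6$ to a cycle of $E_9$. Hence $G_6$ is not IK. As a $\ty$ move
takes $G_7$ to $G_6$, neither is $G_7$.
\end{proof}

\end{document}
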